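\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Zar}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\TwoEq}{2\text{-}\mathbf{Eq}}
\newcommand{\Ext}{\mathbf{Ext}}
\newcommand{\CExt}{\mathbf{CExt}}

\begin{document}

\title[Commutators in modular categories]{Commutators and higher central extensions in modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

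\begin{abstract}
We construct commutators of congruences, of all arities, in every regular category with coequalizers whose congruence lattices are modular. They are symmetric, distribute over finite joins and are preserved by regular epimorphisms, and they include the commutators of Hagemann--Herrmann, Pedicchio and Bulatov. A weaker hypothesis, which we call split modularity, is sufficient; for categories satisfying the Shifting Lemma it is also necessary. Herrmann's theorem on abelian congruences can fail, even in an exact Goursat category, and we determine when it holds. In that case we characterize the central extensions of every dimension by commutator conditions, with no Mal'tsev assumption. The examples include quasivarieties and compact Hausdorff algebras.
\end{abstract}


\maketitle

\section*{Introduction}

The commutator of congruences was introduced by J.D.H. Smith for Mal'tsev varieties \cite{S76}. Soon afterwards J. Hagemann and C. Herrmann showed that it can be developed in every congruence modular variety \cite{HH79} (see also \cite{Gu83,FM87}). Its usefulness rests on the rules
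\begin{equation}\label{rules}
\begin{gathered}
{}[R,S]\leq R\wedge S,\qquad [R,S]=[S,R],\\
[R,S\vee T]=[R,S]\vee [R,T],\qquad f_*[R,S]=[f_*R,f_*S],
\end{gathered}
\end{equation}
where $f$ is a surjective homomorphism and $f_*R$ is the congruence generated by the image of $R$. The theory has since been extended in three directions. K. Kearnes and R. McKenzie treated relatively modular quasivarieties \cite{KM92}. M.C. Pedicchio treated exact Mal'tsev categories with coequalizers \cite{P95} (see \cite{B04} for a construction in the regular case). Finally, A. Bulatov defined commutators $[R_1,\dots,R_n]$ of any arity \cite{Bu01}, whose properties were established in \cite{AM10,O16} for Mal'tsev varieties and by A. Moorhead \cite{Mo18} for modular ones.

Pedicchio's categorical theory does not contain that of Hagemann and Herrmann. This is a real restriction for categorical Galois theory, since the theory of central extensions of G. Janelidze and G.M. Kelly \cite{JK94} applies to every exact category with modular congruence lattices. Janelidze and Pedicchio defined a general commutator by means of pseudogroupoids, which gives back the usual one in modular varieties \cite{JP01}, and D. Bourn and M. Gran showed that Gumm's Shifting Lemma makes such structures unique \cite{BG04}. As far as we know, however, the rules \eqref{rules} have not been obtained for modular categories, nor even for exact Goursat categories. Categorical commutators of higher arity have been studied mainly in pointed Mal'tsev contexts \cite{HV13,BB17,GGV26}.

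The known descriptions of higher central extensions have the same limitation. Our starting point is the work of A. Duvieusart and M. Gran \cite{DG18}. For an exact Mal'tsev category $\C$ with coequalizers, they consider objects $X$ equipped with two congruences $R$ and $S$, and the reflection $X\to X/[R,S]$. They prove that a regular epimorphism $f$ with $Eq[f]\leq R\wedge S$ is central precisely when $[Eq[f],R\vee S]=\Delta_X$, and that a double extension with initial arrows $f$ and $g$ is central precisely when
\[[Eq[f],Eq[g]]=\Delta_X=[Eq[f]\wedge Eq[g],R\vee S].\]
For $R=S=\nabla_X$ this gives the earlier results of \cite{J91,GR04,EV10}. In that special case the one-dimensional result is also known for modular varieties \cite{JK00} and has been studied in factor permutable categories \cite{G04}, while all dimensions have been treated for semi-abelian categories satisfying the ``Smith is Huq'' condition \cite{RV12}.

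In this article we develop commutator theory, in all arities, in any regular category with coequalizers whose lattices of effective equivalence relations are modular. If $\pi_1,\pi_2\colon R_1\to X$ are the projections of a congruence $R_1$ and $\delta\colon X\to R_1$ is its diagonal, we define recursively
\[[R]=R,\qquad [R_1,\dots,R_n]=\pi_{2*}\bigl(Eq[\pi_1]\wedge[\delta_*R_2,\dots,\delta_*R_n]\bigr).\]
Our main result is that these operations satisfy the rules \eqref{rules} in every arity (Theorem \ref{main}). The formula for $n=2$, and the idea of presenting $(R_1,R_2)$ as the image of $(Eq[\pi_1],\delta_*R_2)$, come from the lattice-theoretic approach of \cite{HH79}.

The proof uses a single consequence of modularity: the kernel pair of an idempotent distributes over joins of congruences that are stable under this idempotent. We call this property \emph{split modularity}. It also holds in some non-modular categories, such as that of Hausdorff groups. It is the best possible hypothesis, in the following sense: a category satisfying the Shifting Lemma has a commutator preserved by regular epimorphisms if and only if it is split modular, and this commutator is then unique (Theorem \ref{converse}). We obtain in this way binary and higher commutators in exact Goursat categories, in relatively modular quasivarieties, and for the compact Hausdorff algebras of any modular variety.

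One part of the varietal theory does not carry over. Herrmann's theorem \cite{H79} says that abelian algebras are affine, and Example \ref{zariski} is an exact Goursat category in which this is false; there the commutator cannot be defined through connectors at all. We show that, for exact split modular categories, the relative form of Herrmann's theorem is equivalent to a permutability property due to Gumm (Proposition \ref{herrmann}). Under this property we construct the whole tower of higher Galois structures, and prove that an $n$-fold extension whose initial arrows have kernel pairs $F_1,\dots,F_n$ is central if and only if
\[\Bigl[\bigwedge_{i=1}^nF_i\,,\,R\vee S\Bigr]=\Delta_X=\Bigl[\bigwedge_{i\in J_1}F_i,\dots,\bigwedge_{i\in J_k}F_i\Bigr]\]
for all partitions of $\{1,\dots,n\}$ into $k\geq 2$ blocks $J_1,\dots,J_k$ (Theorem \ref{central}). The permutability hypothesis cannot be dropped (Remark \ref{needed}).

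\section{Preliminaries}\label{preliminaries}

\begin{conv} Throughout the article $\C$ is a finitely complete regular category with coequalizers.\end{conv}

We argue with generalized elements. As usual in a regular category, an element whose existence is asserted may only exist after precomposition with a regular epimorphism.

By a \emph{congruence} on $X$ we mean an effective equivalence relation, that is, the kernel pair $Eq[f]$ of some arrow $f$ with domain $X$. There is a least congruence containing any given pair of arrows into $X$, namely the kernel pair of their coequalizer. For an arrow $f\colon X\to Y$ and a congruence $R$ on $X$ with projections $\pi_1,\pi_2$, we write $f_*R$ for the least congruence containing $(f\pi_1,f\pi_2)$. Then
\[f_*R\leq S\iff R\leq f^{-1}(S),\]
so that $f_*$ preserves joins and $(gf)_*=g_*f_*$. The congruences on $X$ form a lattice $\Con(X)$ with least element $\Delta_X$ and greatest element $\nabla_X$; the join $R\vee S$ is $q^{-1}(q_*S)$, where $q\colon X\to X/R$ is the quotient.

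When $f$ is a regular epimorphism, $f^{-1}$ is an isomorphism from $\Con(Y)$ onto the lattice of congruences containing $Eq[f]$, with inverse $f_*$. In that case $f^{-1}(f_*R)=R\vee Eq[f]$, and the arrow $f^{-1}(S)\to S$ is a regular epimorphism, being a pullback of $f\times f$.

We shall often regard a congruence $R$ on $X$ as an object of $\C$, with projections $\pi_1,\pi_2$ and diagonal $\delta$. Note that
\begin{equation}\label{proj}
Eq[\pi_1]\wedge Eq[\pi_2]=\Delta_R,\qquad \pi_{2*}Eq[\pi_1]=R,\qquad \pi_{2*}\delta_*S=S
\end{equation}
for any $S\in\Con(X)$. By the first equality, a congruence $M\leq Eq[\pi_1]$ is trivial as soon as $\pi_{2*}M$ is.

Let $e\colon X\to X$ be an idempotent, and put $K=Eq[e]$. This is the least congruence containing $(1_X,e)$. Consequently, if $g\colon X\to X'$ is a regular epimorphism and $e'$ is an idempotent with $ge=e'g$, then
\begin{equation}\label{imageK} g_*Eq[e]=Eq[e'].\end{equation}
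We call a congruence $R$ \emph{$e$-stable} if $e_*R\leq R$. The $e$-stable congruences form a sublattice of $\Con(X)$, which contains every congruence below $K$. Our basic example is the idempotent $\delta\pi_1$ on a congruence, whose kernel pair is $Eq[\pi_1]$.

\begin{defn}
The category $\C$ is \emph{modular} if all the lattices $\Con(X)$ are modular. It is \emph{split modular} if
\[K\wedge(R\vee S)=(K\wedge R)\vee(K\wedge S)\]
whenever $K$ is the kernel pair of an idempotent $e$ and $R,S$ are $e$-stable.
\end{defn}

\begin{prop}\label{modular}
A modular category is split modular.
\end{prop}

\begin{proof}
For an $e$-stable $R$ we have $K\vee R=e^{-1}(R)$: indeed $e^{-1}(R)$ contains $K$ and $R$, and $(ea)R(eb)$ gives $aK(ea)R(eb)Kb$. Since $e^{-1}$ preserves meets,
\[K\vee(R\wedge S)=(K\vee R)\wedge(K\vee S)\]
for all $e$-stable $R$ and $S$. Taking the meet with $R$ and using the modular law, we get $R\wedge(K\vee S)=(R\wedge K)\vee(R\wedge S)$. Two more applications of the modular law give
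\begin{align*}
K\wedge(R\vee S)&=K\wedge(K\vee S)\wedge(R\vee S)=K\wedge\bigl(S\vee(R\wedge(K\vee S))\bigr)\\
&=K\wedge\bigl(S\vee(R\wedge K)\bigr)=(K\wedge S)\vee(K\wedge R).\qedhere
\end{align*}
\end{proof}

We say that $\C$ satisfies the \emph{Shifting Lemma} \cite{Gu83,BG04} if, for all congruences $R,S,T$ on an object with $R\wedge S\leq T$, the relations
\begin{equation}\label{shift} aRb,\quad cRd,\quad aSc,\quad bSd,\quad cTd\end{equation}
imply $aTb$. In that case every $e$-stable congruence $R$ decomposes as
\begin{equation}\label{decomp} R=(Eq[e]\wedge R)\vee e_*R.\end{equation}
To see this, take $S=Eq[e]$, $c=ea$, $d=eb$, and let $T$ be the right-hand side of \eqref{decomp}.

\begin{lemma}\label{shifting}
A split modular category satisfies the Shifting Lemma.
\end{lemma}

\begin{proof}
Let $R,S,T\in\Con(X)$ with $R\wedge S\leq T$, and let $B$ be the object of all quadruples $(a,b,c,d)$ satisfying \eqref{shift}. It carries two commuting idempotents
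\[e(a,b,c,d)=(a,a,c,c),\qquad e'(a,b,c,d)=(c,d,c,d),\]
with kernel pairs $K$ and $K'$. Since they commute, $K'$ is $e$-stable and $e'_*K\leq K$. Moreover $K\leq K'\vee e'_*K$, because $xKy$ implies $xK'(e'x)(e'_*K)(e'y)K'y$. Split modularity therefore gives
\[K=(K\wedge K')\vee e'_*K.\]
Let $\beta\colon B\to X$ be the second coordinate. Two $K$-related quadruples have the form $(a,b,c,d)$ and $(a,b',c,d')$. Then $dTcTd'$, so that $\beta_*e'_*K\leq T$. If they are also $K'$-related, then $bRaRb'$ and $bSdSb'$, so that $\beta_*(K\wedge K')\leq R\wedge S\leq T$. Hence $\beta_*K\leq T$. Since $(a,a,c,c)K(a,b,c,d)$, we conclude that $aTb$.
\end{proof}

A variety satisfies the Shifting Lemma if and only if it is congruence modular \cite{Gu83}. For varieties, split modularity is thus equivalent to modularity.

\begin{lemma}\label{image}
Let $\C$ be split modular, let $e$ and $e'$ be idempotents with kernel pairs $K$ and $K'$, and let $g$ be a regular epimorphism with $ge=e'g$. For every $e$-stable congruence $R$,
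\[g_*(K\wedge R)=K'\wedge g_*R.\]
\end{lemma}

\begin{proof}
The inequality $\leq$ is clear. The congruence $G=Eq[g]$ is $e$-stable, and by \eqref{imageK} so is
\[P=g^{-1}(K'\wedge g_*R)=(K\vee G)\wedge(R\vee G).\]
We have $K\wedge P=K\wedge(R\vee G)\leq(K\wedge R)\vee G$ and $e_*P\leq e_*(K\vee G)\leq G$. By \eqref{decomp} it follows that $P\leq(K\wedge R)\vee G$, and it remains to apply $g_*$.
\end{proof}

\section{The existence theorem for commutators}

\begin{defn}\label{def}
The \emph{commutator} of congruences $R_1,\dots,R_n$ on $X$ is defined by $[R_1]=R_1$ and, for $n\geq 2$, by
\[[R_1,\dots,R_n]=\pi_{2*}\bigl(Eq[\pi_1]\wedge[\delta_*R_2,\dots,\delta_*R_n]\bigr).\]
Here $\pi_1,\pi_2,\delta$ are the projections and the diagonal of $R_1$, and the inner commutator is formed on the object $R_1$.
\end{defn}

The following properties need no modularity assumption.

\begin{lemma}\label{formal}\leavevmode
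\begin{enumerate}
\item If $f\colon X\to Y$ is an arrow with $f_*R_i\leq S_i$ for all $i$, then $f_*[R_1,\dots,R_n]\leq[S_1,\dots,S_n]$. In particular the commutator is monotone.
\item For $n\geq2$, the congruence $[R_1,\dots,R_n]$ is contained in the commutator obtained by deleting any one entry. In particular it is contained in each $R_i$.
\item $[R_1,\dots,R_k,[R_{k+1},\dots,R_n]]\leq[R_1,\dots,R_n]$ for $0\leq k<n$.
\item If $e$ is an idempotent and $e_*S_i=S_i$ for all $i$, then $[S_1,\dots,S_n]$ is $e$-stable and
\[[Eq[e],S_1,\dots,S_n]=Eq[e]\wedge[S_1,\dots,S_n].\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The arrow $f$ induces an arrow $g\colon R_1\to S_1$ commuting with projections and diagonals. So $g_*Eq[\pi_1]\leq Eq[\pi_1]$ and $g_*\delta_*R_i\leq\delta_*S_i$, and the claim follows by induction on $n$.

(2) For the first entry, apply (1) to $\pi_2\colon R_1\to X$ and the congruences $\delta_*R_i$. For the other entries, the case $n=2$ follows from \eqref{proj}, and the general case follows by induction.

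(3) The case $k=0$ is trivial. For $k\geq1$, item (1) gives $\delta_*[R_{k+1},\dots,R_n]\leq[\delta_*R_{k+1},\dots,\delta_*R_n]$, and we apply the case $k-1$ on the object $R_1$.

(4) Stability follows from (1), and the inequality $\leq$ from (2). Put $K=Eq[e]$ and consider $h=\langle e,1_X\rangle\colon X\to K$. Since $\pi_1h=e$ we have $h_*K\leq Eq[\pi_1]$, and since $he=\delta e$ we have $h_*S_i=\delta_*S_i$. By (1),
\[h_*\bigl(K\wedge[S_1,\dots,S_n]\bigr)\leq Eq[\pi_1]\wedge[\delta_*S_1,\dots,\delta_*S_n].\]
As $\pi_2h=1_X$, applying $\pi_{2*}$ gives the inequality $\geq$.
\end{proof}

\begin{thm}\label{main}
Let $\C$ be a regular category with coequalizers which is split modular, for instance modular. Then, for every $n\geq1$:
\begin{enumerate}
\item $[R_1,\dots,R_n]$ is invariant under all permutations of its entries;
\item $[R_1,\dots,R_n]$ preserves finite joins in each entry;
\item $f_*[R_1,\dots,R_n]=[f_*R_1,\dots,f_*R_n]$ for every regular epimorphism $f$.
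\end{enumerate}
\end{thm}

\begin{proof}
The empty join is preserved by Lemma \ref{formal}(2). We prove the three statements together, for all objects, by induction on $n$. They are trivial for $n=1$, so let $n\geq2$. On the object $R_1$ we write $e=\delta\pi_1$ and $K=Eq[\pi_1]=Eq[e]$. Since $e\delta=\delta$, every congruence of the form $[\delta_*R_2,\dots,\delta_*R_n]$ is $e$-stable, by Lemma \ref{formal}(4).

\emph{Step 1: the commutator is symmetric in $R_2,\dots,R_n$ and preserves binary joins in each of these entries.} By induction this is true of $[\delta_*R_2,\dots,\delta_*R_n]$. The map $K\wedge-$ preserves binary joins of $e$-stable congruences, and $\pi_{2*}$ preserves joins.

\emph{Step 2: statement \textup{(3)} holds if the arrow $g\colon R_1\to f_*R_1$ induced by $f$ is a regular epimorphism.} Denote by $\pi_1',\pi_2',\delta'$ the projections and the diagonal of $f_*R_1$. Then $g\delta\pi_1=\delta'\pi_1'g$. By Lemma \ref{image} and the induction hypothesis,
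\[g_*\bigl(K\wedge[\delta_*R_2,\dots,\delta_*R_n]\bigr)=Eq[\pi_1']\wedge[\delta'_*f_*R_2,\dots,\delta'_*f_*R_n].\]
Now apply $\pi'_{2*}$ and use $\pi_2'g=f\pi_2$.

\emph{Step 3: the first two entries can be exchanged.} Consider the regular epimorphism $\pi_2\colon R_1\to X$ and the congruences
\[\delta_*R_2,\ K,\ \delta_*R_3,\ \dots,\ \delta_*R_n\]
on $R_1$. By \eqref{proj} their direct images are $R_2,R_1,R_3,\dots,R_n$. The arrow $\delta_*R_2\to R_2$ induced by $\pi_2$ has a section induced by $\delta$, so Step 2 applies. Together with Lemma \ref{formal}(2) it gives
\begin{align*}
[R_2,R_1,R_3,\dots,R_n]&=\pi_{2*}[\delta_*R_2,K,\delta_*R_3,\dots,\delta_*R_n]\\
&\leq\pi_{2*}\bigl(K\wedge[\delta_*R_2,\delta_*R_3,\dots,\delta_*R_n]\bigr)\\
&=[R_1,R_2,R_3,\dots,R_n].
\end{align*}
Exchanging the roles of $R_1$ and $R_2$ gives equality. With Step 1, this proves (1) and (2).

\emph{Step 4: statement \textup{(3)} holds in general.} Put $F=Eq[f]$. By (2),
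\[[R_1\vee F,R_2,\dots,R_n]=[R_1,\dots,R_n]\vee[F,R_2,\dots,R_n].\]
The last term is contained in $F$, so its direct image is trivial. Hence neither side of (3) changes if $R_1$ is replaced by $R_1\vee F=f^{-1}(f_*R_1)$. The arrow $f^{-1}(f_*R_1)\to f_*R_1$ is a regular epimorphism, so Step 2 applies.
\end{proof}

For $n=2$ and for varieties, the next statement is the characterization of the commutator given in \cite{HH79}.

\begin{coro}\label{greatest}
Let $C_1,\dots,C_n$ be operations on the lattices $\Con(X)$, of arities $1,\dots,n$, which are preserved by regular epimorphisms and satisfy $C_1(R)=R$ and
\[C_k(R_1,\dots,R_k)\leq R_1\wedge C_{k-1}(R_2,\dots,R_k)\qquad(2\leq k\leq n).\]
Then $C_n(R_1,\dots,R_n)\leq[R_1,\dots,R_n]$. In a split modular category the commutators are thus the greatest operations with these properties.
\end{coro}

\begin{proof}
By \eqref{proj} we have $C_n(R_1,\dots,R_n)=\pi_{2*}C_n(Eq[\pi_1],\delta_*R_2,\dots,\delta_*R_n)$. The inequality follows by induction on $n$.
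\end{proof}

We now show that split modularity is necessary. Following the idea of Smith's definition, we say that $S$ \emph{centralizes} $R$ if there is a congruence on the object $R$ which contains $\delta_*S$ and meets $Eq[\pi_1]$ trivially. By \eqref{proj}, this is equivalent to $[R,S]=\Delta_X$. In an exact category any centralizing double equivalence relation on $R$ and $S$, in the sense of \cite{P95,DG18}, is such a congruence.

\begin{defn}
A \emph{commutator theory} on $\C$ is a binary operation $C$ on the lattices $\Con(X)$ such that
\begin{itemize}
\item $C(R,S)\leq R\wedge S$;
\item $f_*C(R,S)=C(f_*R,f_*S)$ for every regular epimorphism $f$;
\item if $C(R,S)=\Delta_X$, then $S$ centralizes $R$.
\end{itemize}
\end{defn}

\begin{thm}\label{converse}
For a regular category $\C$ with coequalizers, the following conditions are equivalent:
\begin{enumerate}
\item $\C$ is split modular;
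\item $\C$ satisfies the Shifting Lemma and admits a commutator theory.
\end{enumerate}
When they hold, $[-,-]$ is the only commutator theory on $\C$.
\end{thm}

\begin{proof}
Lemma \ref{shifting} and Theorem \ref{main} give $(1)\Rightarrow(2)$.

Assume (2), let $C$ be a commutator theory, and let $K$ be the kernel pair of an idempotent $e$ on $X$. We claim that, for $e$-stable congruences $R$ and $G$,
\begin{equation}\label{claim}K\wedge R\leq G\quad\Longrightarrow\quad K\wedge(R\vee G)\leq G.\end{equation}
Let $g\colon X\to X/G$ be the quotient and $e'$ the induced idempotent on $X/G$. Put $K'=Eq[e']=g_*K$ and $R'=g_*R$. Since $K\wedge R\leq G$, the decomposition \eqref{decomp} gives $R'=g_*e_*R=e'_*R'$. Moreover
\[C(K',R')=g_*C(K,R)\leq g_*(K\wedge R)=\Delta_{X/G},\]
so $[K',R']$ is trivial. By Lemma \ref{formal}(4), $K'\wedge R'$ is trivial. Its inverse image along $g$ is $(K\vee G)\wedge(R\vee G)$, which therefore equals $G$. This proves \eqref{claim}.

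Now let $R$ and $S$ be $e$-stable, and put $D=(K\wedge R)\vee(K\wedge S)$. Applying \eqref{claim} first to $S$ and $R\vee D$, and then to $R$ and $D$, we find
\[K\wedge(S\vee R\vee D)\leq K\wedge(R\vee D)\leq D.\]
So $\C$ is split modular.

As for uniqueness, $C(R,S)\leq[R,S]$ by Corollary \ref{greatest}. If $q$ is the quotient by $C(R,S)$, then $C(q_*R,q_*S)$ is trivial. Hence so is $[q_*R,q_*S]=q_*[R,S]$, which means that $[R,S]\leq C(R,S)$.
\end{proof}

\begin{remark}
The Shifting Lemma cannot be omitted from condition (2). In the category of sets any two congruences centralize each other, so the constant operation $\Delta_X$ is a commutator theory.
\end{remark}

\begin{example}[Exact categories]
Theorem \ref{main} applies to every exact category with coequalizers whose lattices of equivalence relations are modular. This covers the Goursat (that is, $3$-permutable) ones \cite{CKP93}. In the Mal'tsev case Pedicchio's commutator is a commutator theory in the above sense (see \cite{P95} or \cite[Section 1]{DG18}), so it coincides with ours by Theorem \ref{converse}.
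\end{example}

\begin{example}[Modular varieties]\label{varieties}
In a congruence modular variety, $[R_1,\dots,R_n]$ is Bulatov's commutator $B(R_1,\dots,R_n)$; for $n=2$ it is thus the commutator of Hagemann and Herrmann.

To see this, recall that an $(R_1,\dots,R_n)$-\emph{matrix} is the family of the $2^n$ values $t(\mathbf z_1,\dots,\mathbf z_n)$, for $\mathbf z_i\in\{\mathbf a_i,\mathbf b_i\}$, where $t$ is a polynomial and $\mathbf a_i,\mathbf b_i$ are $R_i$-related tuples. We use the following results of \cite{Mo18}. The operations $B$ satisfy the hypotheses of Corollary \ref{greatest}. They also satisfy the two-term condition \cite[Section 6]{Mo18}: if two matrices are congruent modulo $B(R_1,\dots,R_n)$ at all vertices but one, then they are congruent at the remaining vertex. The first result gives $B(R_1,\dots,R_n)\leq[R_1,\dots,R_n]$.

For the converse, let $P$ be the free algebra on the disjoint union of the sets $X,R_1,\dots,R_n$. Define $v\colon P\to X$ by $x\mapsto x$ on $X$ and by $(a,b)\mapsto b$ on each $R_i$. Let $e_i$ be the idempotent on $P$ which sends each generator $(a,b)\in R_i$ to the generator $a$ and fixes the other generators. The $e_i$ commute. The congruence $K_i=Eq[e_i]$ is generated by the pairs $(a,(a,b))$ with $(a,b)\in R_i$, so that $v_*K_i=R_i$, and $e_{j*}K_i=K_i$ for $j\neq i$. Theorem \ref{main}(3) and repeated use of Lemma \ref{formal}(4) give
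\[[R_1,\dots,R_n]=v_*[K_1,\dots,K_n]=v_*(K_1\wedge\dots\wedge K_n).\]
For $J\subseteq\{1,\dots,n\}$ let $e_J$ be the composite of the $e_i$ with $i\in J$. If $(s,t)\in K_1\wedge\dots\wedge K_n$, then $(ve_J(s))_J$ and $(ve_J(t))_J$ are matrices which agree at every $J\neq\emptyset$. By the two-term condition, $(v(s),v(t))\in B(R_1,\dots,R_n)$.
\end{example}

\begin{example}[Quasivarieties]
A quasivariety is a cocomplete regular category whose congruences, in our sense, are the relative congruences. Theorem \ref{main} therefore provides commutators of all arities in every relatively modular quasivariety; a binary theory was given in \cite{KM92}. Here meets distribute over directed joins, so Step 1 of the proof shows that the commutators preserve arbitrary joins in each entry.
\end{example}

\begin{example}[Topological algebras]\label{top}
Let $\V$ be a congruence modular variety. Let $\C$ be the category of compact Hausdorff $\V$-algebras, which is monadic over sets and hence exact \cite{M76}. If $\V$ is a Mal'tsev variety, we may also take for $\C$ the category of all Hausdorff $\V$-algebras, which is regular because quotient maps are open \cite{JoP}. In both cases the congruences in $\C$ are the closed congruences. We claim that \emph{$\C$ is split modular, and that its commutator is the least closed congruence containing the commutator formed in $\V$.} Note that $\C$ need not be modular: the closed subgroups $2\Z$, $\Z$ and $\sqrt2\,\Z$ of $\mathbb R$ violate the modular law.

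In the proof, all joins, direct images and commutators are formed in $\V$, and $W^c$ denotes the least closed congruence containing $W$. Let $e$ be a continuous idempotent endomorphism of any Hausdorff $\V$-algebra, with kernel pair $K$. We first show that
\begin{equation}\label{closure}K\wedge W^c=(K\wedge W)^c\end{equation}
for every $e$-stable congruence $W$, closed or not. Put $D=(K\wedge W)^c$; clearly $D\leq K\wedge W^c$. The $e$-stable congruences $M$ with $K\wedge M\leq D$ are closed under directed unions and, by Proposition \ref{modular}, under binary joins. So there is a greatest one, $M$. It contains $W$, and it suffices to prove that it is closed.

Let $m_0,\dots,m_r$ be Day terms for $\V$ \cite{D69}. Thus $m_0$ and $m_r$ are the first and the last projection, $m_i(x,y,y,x)=x$, and $m_i$ agrees with $m_{i+1}$ on $(x,x,u,u)$ for even $i$ and on $(x,y,y,u)$ for odd $i$. For $(a,b)\in M$, the elements $m_i(a,a,b,b)$ and $m_i(a,ea,eb,b)$ are $K$-related, and both are $M$-related to $a$. So they are $D$-related. By continuity this remains true for all $(a,b)$ in the topological closure $\overline M$. If moreover $ea=eb$, the Day identities then give $aDb$. Hence $K\cap\overline M\subseteq D$.

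Now $\overline M$ is a tolerance, that is, a reflexive, symmetric and compatible relation. In a modular variety, transitive closure preserves binary intersections of tolerances (see \cite{CHL05}). So the transitive closure of $\overline M$ is an $e$-stable congruence whose meet with $K$ lies in $D$. It is therefore contained in $M$, and \eqref{closure} follows.

Taking $W=R\vee S$ in \eqref{closure} shows that $\C$ is split modular. Next, $f_*(W^c)\leq(f_*W)^c$ for every continuous homomorphism $f$. Using this and \eqref{closure} in Definition \ref{def}, an induction on $n$ gives
\[[R_1,\dots,R_{n-1},R_n^c]\leq[R_1,\dots,R_n]^c\]
for arbitrary congruences on any Hausdorff $\V$-algebra. By symmetry, $[R_1^c,\dots,R_n^c]^c=[R_1,\dots,R_n]^c$. By a second induction, the commutator in $\C$ of closed congruences $R_1,\dots,R_n$ is then
\[\Bigl(\pi_{2*}\bigl(Eq[\pi_1]\wedge[\delta_*R_2,\dots,\delta_*R_n]^c\bigr)\Bigr)^c,\]
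which equals $[R_1,\dots,R_n]^c$ by \eqref{closure}.
\end{example}

\begin{example}[Torsion-free groups]
A regular Mal'tsev category need not be split modular. In the category of torsion-free groups, let $X=\Z\rtimes\Z^2$, where $(m,n)$ acts by $(-1)^{m+n}$, and let $e$ be the retraction onto $\Z^2$. The central subgroups $N_\pm$ generated by $(1,\pm1)\in\Z^2$ are $e$-stable, have torsion-free quotients, and meet the kernel $\Z$ of $e$ trivially. The group $X/N_+N_-$ is infinite dihedral, hence generated by involutions, so the join of the two congruences is $\nabla_X$. Thus split modularity fails. Since the Shifting Lemma holds for groups, Theorem \ref{converse} shows that this category admits no commutator theory.
\end{example}

\section{Abelian congruences and permutability}

\begin{conv} From now on $\C$ is moreover exact and split modular.\end{conv}

We write $RS$ for the composite of two relations. By exactness, $RS=R\vee S$ whenever the congruences $R$ and $S$ permute.

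\begin{lemma}\label{permute}
If $N$ and $F$ are permuting congruences and $N\wedge F\leq T\leq N$, then $T$ and $F$ permute.
\end{lemma}

\begin{proof}
If $aTbFc$, there is a $w$ with $aFwNc$. The Shifting Lemma gives $wTc$.
\end{proof}

\begin{defn}
The category $\C$ is \emph{locally factor permutable} if, whenever $R$ and $S$ are permuting congruences and $R\wedge S\leq T\leq R\vee S$, the congruence $T$ permutes with $R$ and with $S$.
\end{defn}

This amounts to requiring the factor permutability of \cite{Gu83,G04} in every slice of $\C$. In modular varieties all three conditions below are classical theorems of Herrmann and Gumm \cite{H79,Gu83}, \cite[Chapters 5 and 6]{FM87}, and the first implication of the proof follows Gumm's geometric argument. We write $R\times_XS$ for the object of triples $(x,y,z)$ with $xRySz$.

\begin{prop}\label{herrmann}
The following conditions are equivalent:
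\begin{enumerate}
\item $\C$ is locally factor permutable;
\item if $R\leq S$ and $[R,S]=\Delta_X$, there is an arrow $p\colon R\times_XS\to X$ with $p(x,y,y)=x$ and $p(y,y,z)=z$;
\item if $[R,R]\leq S$, then $R$ and $S$ permute.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$. On the object $S$, the congruences $Eq[\pi_1]$ and $Eq[\pi_2]$ permute, their meet is trivial and their join is $\pi_1^{-1}(S)$. This join contains $C=\delta_*R$, so $C$ permutes with $Eq[\pi_1]$. Consider the arrow
\[C\to R\times_XS,\qquad((x,w),(y,z))\mapsto(x,y,z).\]
It is a monomorphism, since $[S,R]=\Delta_X$ means that $C\wedge Eq[\pi_1]$ is trivial. It is a regular epimorphism, since for $xRySz$ we have $(x,x)\,C\,(y,y)\,Eq[\pi_1]\,(y,z)$ and the two congruences permute. So it is invertible, and $p(x,y,z)=w$ has the required properties.

$(2)\Rightarrow(3)$. Passing to the quotient by $R\wedge S$, which is allowed by Theorem \ref{main}(3), we may assume that $R\wedge S=\Delta_X$. Then $[R,R\vee S]=[R,R]\vee[R,S]=\Delta_X$, so (2) provides an arrow $p\colon R\times_X(R\vee S)\to X$. The two projections of this pullback have kernel pairs with trivial meet. For $xRySz$, apply the Shifting Lemma to these kernel pairs and to the four elements
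\[(x,y,y),\quad(x,y,z),\quad(y,y,y),\quad(y,y,z).\]
With $T=p^{-1}(S)$ it gives $x\,S\,p(x,y,z)$. With the roles of the projections exchanged and $T=p^{-1}(R)$, it gives $p(x,y,z)\,R\,z$.

$(3)\Rightarrow(1)$. Let $R$ and $S$ permute, and let $R\wedge S\leq T\leq R\vee S$. By Lemma \ref{permute}, $T'=T\wedge S$ permutes with $R$. Since
\[[T,T]\leq[T,R]\vee[T,S]\leq R\vee T',\]
the congruence $T$ permutes with $R\vee T'=RT'=T'R$. Hence $TR=TT'R=RT'T=RT$. The same argument applies to $S$.
\end{proof}

Exact Mal'tsev categories and modular varieties are thus locally factor permutable. So is the category of compact Hausdorff algebras of a modular variety, since meets and composites of its relations are computed on the underlying algebras. The following example shows that these conditions are not automatic.

\begin{example}\label{zariski}
Let $\Zar$ be the category of pairs $(L,U)$, where $L$ is a finite-dimensional complex Lie algebra and $U$ is a Zariski open subset of $L$ containing $0$. An arrow $(L,U)\to(L',U')$ is a homomorphism $f$ with $f(U)\subseteq U'$.

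Finite limits are computed separately on the Lie algebras and on the open sets. Surjective linear maps are open, so a coequalizer is the coequalizer $q\colon L'\to L'/I$ of Lie algebras together with the open set $q(U')$. The regular epimorphisms are then the arrows which are surjective on both components. These are stable under pullback, so $\Zar$ is regular.

An equivalence relation on $(L,U)$ is a pair $(E,W)$, where $E\subseteq L\times L$ is the congruence modulo an ideal $I$, and $W$ is an open subset of $E$ which is an equivalence relation on the set $U$. If $a,b\in U$ and $a-b\in I$, then the $W$-classes of $a$ and $b$ are non-empty open subsets of the irreducible space $a+I$, so they meet. Thus $W=E\cap(U\times U)$. It follows that $\Zar$ is exact, and that $\Con(L,U)$ is the lattice of ideals of $L$. In particular $\Zar$ is modular, and by Definition \ref{def} its commutators are those of Lie algebras.

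It is even a Goursat category. Indeed, let $R$ and $S$ correspond to ideals $I$ and $J$, and let $a,b\in U$ with $b-a=i+j$, where $i\in I$ and $j\in J$. Each of the conditions $a+t\in U$ and $a+t+j\in U$ defines a non-empty open set of elements $t\in I$, so some $t$ satisfies both. This shows that $RSR=R\vee S$.

Now let $X=(\CC^2,\CC^2\setminus\{(1,1)\})$, with zero bracket. Then $[\nabla_X,\nabla_X]=\Delta_X$. An internal Mal'tsev operation on $X$ would be linear, hence equal to $x-y+z$, but this map sends $((1,0),(0,0),(0,1))$ to $(1,1)$. So Herrmann's theorem fails in $\Zar$. Moreover, the two projections $X\to(\CC,\CC)$ are jointly monomorphic regular epimorphisms onto an object with a Mal'tsev operation. Hence there is no least congruence on $X$ whose quotient has a Mal'tsev operation: the description of the commutator by connectors, valid in exact Mal'tsev categories, is not available in $\Zar$.
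\end{example}

\section{The characterization theorem for higher central extensions}

\begin{conv} Except in Remark \ref{needed}, $\C$ is now also locally factor permutable.\end{conv}

As in \cite{DG18}, let $\TwoEq(\C)$ be the category of triples $(X,R,S)$ with $R,S\in\Con(X)$, whose arrows are the arrows of $\C$ preserving both congruences. A \emph{fibration} is an arrow $f\colon(X,R,S)\to(X',R',S')$ which is a regular epimorphism in $\C$ and satisfies $R=f^{-1}(R')$ and $S=f^{-1}(S')$. The class $\F$ of fibrations contains the isomorphisms and is stable under composition and pullback.

We recall the notion of higher extension from \cite[Section 1]{EGoV12}. Put $\Ext^0=\TwoEq(\C)$ and $\F^0=\F$. The category $\Ext^{n+1}$ of \emph{$(n+1)$-fold extensions} is the full subcategory of the arrow category of $\Ext^n$ determined by $\F^n$. The class $\F^{n+1}$ consists of the commutative squares whose four sides, and whose comparison arrow to the pullback, lie in $\F^n$. The following facts are proved in \cite{EGoV12}, with no Mal'tsev assumption.
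\begin{itemize}
\item Each $\F^n$ contains the isomorphisms and is stable under composition and pullback, and these pullbacks are computed pointwise.
\item Write $\n=\{1,\dots,n\}$. A cube $(A_J)_{J\subseteq\n}$, with arrows $A_J\to A_{J'}$ for $J'\subseteq J$, is an $n$-fold extension if and only if the \emph{comparison arrows} $A_J\to\lim_{J'\subsetneq J}A_{J'}$ lie in $\F$ for all $J\neq\emptyset$.
\end{itemize}
The notion is thus symmetric in the $n$ directions, and every face of an extension is an extension. Concretely, an $n$-fold extension is a cube in $\C$ whose comparison arrows are regular epimorphisms, together with two congruences on $A_\emptyset$, which are pulled back to the other vertices.

Let $A$ be an $n$-fold extension with initial vertex $A_\n=(X,R,S)$, and let $F_i\leq R\wedge S$ be the kernel pair of $A_\n\to A_{\n\setminus\{i\}}$. We put $F_J=\bigwedge_{i\in J}F_i$, with the convention $F_\emptyset=R\wedge S$. Define $L(A)=[R,S]$ if $n=0$, and otherwise
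\begin{equation}\label{L}
L(A)=[F_\n,R\vee S]\vee\bigvee[F_{J_1},\dots,F_{J_k}],
\end{equation}
where the join runs over the partitions of $\n$ into $k\geq2$ non-empty blocks. In all cases $L(A)\leq F_\n$. By Lemma \ref{formal}(1), any arrow $A\to B$ in $\Ext^n$ maps $L(A)$ into $L(B)$.

For an arrow $f\colon A\to B$ in $\F^n$, we also write $f\colon X\to Y$ for its component at the initial vertex, and we put $F=Eq[f]$. When $f$ is regarded as an $(n+1)$-fold extension, it has $F_{n+1}=F$ and determines a congruence $L(f)$ on $X$. The Galois-theoretic arguments below follow the pattern of \cite{EGV08,E14}, with the next two lemmas in place of the Mal'tsev property.

\begin{lemma}\label{birkhoff}
For $f\colon A\to B$ in $\F^n$ we have $f_*L(A)=L(B)$, and $L(A)$ permutes with $F$.
\end{lemma}

\begin{proof}
We use primes for the congruences attached to $B$. For every $J\subseteq\n$ the following lifting property holds:
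\begin{quote}
if $f(x)\,F'_J\,y$, there is an $x'$ with $x\,F_J\,x'$ and $f(x')=y$.
\end{quote}
For $J=\emptyset$ this is clear, as $F_\emptyset=f^{-1}(F'_\emptyset)$. For $J\neq\emptyset$, consider the faces of $A$ and $B$ spanned at the initial vertex by the directions in $J$. Their comparison arrows $X\to M$ and $Y\to M'$ have kernel pairs $F_J$ and $F'_J$. The arrow $X\to M\times_{M'}Y$ is the comparison arrow of the face of $f$ in the directions $J\cup\{n+1\}$. It is thus a regular epimorphism, which gives the lifting property.

It follows that $f_*F_J=F'_J$, and that $F_J$ permutes with $F$. We also have $f_*R=R'$ and $f_*S=S'$. So $f_*L(A)=L(B)$ by Theorem \ref{main}(3).

Put $L=L(A)$ and $G=F_\n\wedge F$. Since $G\leq F_\n\leq R\wedge S$, we have $[G,G]\leq L$. By Proposition \ref{herrmann}, $G\vee L=GL=LG$. This congruence lies between $F_\n\wedge F$ and $F_\n$, so it permutes with $F$ by Lemma \ref{permute}. Therefore $FL=FGL=LGF=LF$.
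\end{proof}

\begin{lemma}\label{step}
Let $f\colon A\to B$ be in $\F^n$, and let $P=A\times_BA$, an $n$-fold extension with initial vertex $F$. If $\pi_1,\pi_2\colon F\to X$ are the projections, then
\[L(f)=\pi_{2*}\bigl(Eq[\pi_1]\wedge L(P)\bigr).\]
In particular $L(f)\leq F\wedge L(A)$.
\end{lemma}

\begin{proof}
On the object $F$ put $e=\delta\pi_1$ and $K=Eq[\pi_1]$. For $T\in\Con(X)$ let $\widetilde T=\pi_1^{-1}(T)\wedge\pi_2^{-1}(T)$. We first show that
\begin{equation}\label{leibniz}
\begin{split}
\pi_{2*}\bigl(K\wedge[\widetilde T_1,\dots,\widetilde T_k]\bigr)={}&[F,T_1,\dots,T_k]\\
&\vee\bigvee_{j=1}^k[T_1,\dots,F\wedge T_j,\dots,T_k].
\end{split}
\end{equation}
We have $e_*\widetilde T=\delta_*T\leq\widetilde T$, so \eqref{decomp} gives $\widetilde T=\delta_*T\vee(K\wedge\widetilde T)$. The congruence $K\wedge\widetilde T$ consists of the pairs $((a,b),(a,c))$ of elements of $F$ with $bTc$. Hence $\pi_{2*}(K\wedge\widetilde T)=F\wedge T$.

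By Theorem \ref{main}(2), $[\widetilde T_1,\dots,\widetilde T_k]$ is the join of the $2^k$ commutators whose $j$-th entry is either $\delta_*T_j$ or $K\wedge\widetilde T_j$. The term $[\delta_*T_1,\dots,\delta_*T_k]$ is $e$-stable, and all the others are contained in $K$. So the meet with $K$ can be taken term by term. The first term contributes $[F,T_1,\dots,T_k]$, by Definition \ref{def}. By Theorem \ref{main}(3), each of the others contributes the commutator obtained from $[T_1,\dots,T_k]$ by replacing $T_j$ with $F\wedge T_j$ for a non-empty set of indices $j$. By monotonicity, only one-element sets are needed. This proves \eqref{leibniz}.

The congruences attached to $P$ are $\widetilde R$, $\widetilde S$ and the $\widetilde{F_J}$. For $T\geq F$ we have $\widetilde T=\pi_1^{-1}(T)$, so that $\widetilde R\vee\widetilde S=\widetilde{R\vee S}$. The commutators whose join is $L(P)$ are $e$-stable by Lemma \ref{formal}(1). We may therefore apply \eqref{leibniz} to each of them separately.

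For $n=0$ we obtain $[F,R,S]\vee[F,S]\vee[R,F]$. By Lemma \ref{formal}(2) and Theorem \ref{main}, this is $[F,R\vee S]=L(f)$.

For $n\geq1$, the first term of \eqref{L} yields
\[[F,F_\n,R\vee S]\vee[F\wedge F_\n,R\vee S]\vee[F_\n,F].\]
The ternary commutator is contained in $[F_\n,F]$. What remains is the first term of $L(f)$, together with the term of the partition of $\{1,\dots,n+1\}$ with blocks $\n$ and $\{n+1\}$. The term of a partition $J_1,\dots,J_k$ of $\n$ yields the terms of the partitions obtained by adding $n+1$ either as a new block or to one of the blocks $J_j$. In this way all the other partitions of $\{1,\dots,n+1\}$ with at least two blocks occur. The total is $L(f)$.

The last assertion follows from \eqref{proj} and from $\pi_{2*}L(P)\leq L(A)$.
\end{proof}

Let $\CExt^n$ be the full subcategory of $\Ext^n$ of those $A$ for which $L(A)$ is trivial. Since $L(A)\leq F_\n$, we can replace the initial vertex of $A$ by $X/L(A)$, equipped with the images of $R$ and $S$. This gives an $n$-fold extension $I_nA$. If $q\colon X\to X/L(A)$ is the quotient, then $q_*$ preserves meets of congruences containing $L(A)$, so $L(I_nA)=q_*L(A)$ is trivial by Theorem \ref{main}(3). Since every arrow $A\to B$ maps $L(A)$ into $L(B)$, it follows that $A\to I_nA$ is a reflection into $\CExt^n$.

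An arrow $f\colon A\to B$ in $\F^n$ is \emph{monadic} if pulling back along $f$ is a monadic functor from the arrows of $\F^n$ over $B$ to those over $A$. It is \emph{trivial} if the square
\begin{equation}\label{unit}
\begin{tikzcd}[ampersand replacement=\&]
A\ar[r]\ar[d,"f"'] \& I_nA\ar[d,"I_nf"]\\ B\ar[r] \& I_nB
\end{tikzcd}
\end{equation}
is a pullback. It is \emph{central} if its pullback along some monadic arrow of $\F^n$ is trivial, and \emph{normal} if it is monadic and its pullback along itself is trivial.

\begin{prop}\label{galois}
For every $n\geq0$, $\Gamma_n=(\Ext^n,\CExt^n,I_n,\F^n)$ is an admissible Galois structure in which every arrow of $\F^n$ is monadic. An arrow $f\colon A\to B$ of $\F^n$ is trivial if and only if $F\wedge L(A)=\Delta_X$.
\end{prop}

\begin{proof}
We first check that $I_nf\in\F^n$. For $n=0$ this holds because $f$ and the two units are fibrations. For $n\geq1$, only the comparison arrow at the initial vertex needs attention. With $M$ and $M'$ as in the proof of Lemma \ref{birkhoff} for $J=\n$, its composite with $X\to X/L(A)$ is the composite of the regular epimorphisms
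\[X\to M\times_{M'}Y\to M\times_{M'}(Y/L(B)).\]
So it is a regular epimorphism.

The horizontal arrows of \eqref{unit} are invertible away from the initial vertex. Hence $f$ is trivial if and only if $X\to Y\times_{Y/L(B)}(X/L(A))$ is invertible. By Lemma \ref{birkhoff},
\begin{equation}\label{composite}f^{-1}(L(B))=F\vee L(A)=F\,L(A),\end{equation}
so this arrow is always a regular epimorphism. Its kernel pair is $F\wedge L(A)$, which gives the last assertion.

Admissibility means the following: if $E\to I_nB$ is in $\F^n$, with $E$ in $\CExt^n$, and $A=B\times_{I_nB}E$, then the induced arrow $I_nA\to E$ is invertible. Let $f\colon A\to B$ be the projection. The other projection $A\to E$ is invertible away from the initial vertex. At the initial vertex it is a fibration, whose kernel pair $G$ satisfies
\[L(A)\leq G\leq f^{-1}(L(B)),\qquad F\wedge G=\Delta_X.\]
If $xGz$, then \eqref{composite} gives a $w$ with $x\,F\,w\,L(A)\,z$. Then $xGw$, so $x=w$. Thus $G=L(A)$, as required.

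Finally, an arrow $f\colon A\to B$ of $\F^n$ is a regular epimorphism in the exact category of all $n$-cubes in $\C$, hence an effective descent morphism there. To see that it is monadic, it suffices to show that a morphism of cubes $h\colon C\to B$ is an $(n+1)$-fold extension whenever its pullback $f^*h$ is one. The codomain of the comparison arrow of $h$ at $C_J$ lies over $B_J$. Pulling this comparison arrow back along the regular epimorphism $A_J\to B_J$ gives the corresponding comparison arrow of $f^*h$. The latter is a regular epimorphism, hence so is the former.
\end{proof}

\begin{thm}\label{central}
Let $\C$ be an exact, split modular, locally factor permutable category with coequalizers, and let $n\geq0$. For an arrow $f$ in $\F^n$ the following conditions are equivalent:
\begin{enumerate}
\item $f$ is $\Gamma_n$-central;
\item $f$ is $\Gamma_n$-normal;
\item $L(f)=\Delta_X$.
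\end{enumerate}
Consequently the $\Gamma_n$ form the tower of higher Galois structures of the reflection $X\to X/[R,S]$. For every $n\geq1$, an $n$-fold extension is central if and only if
\[[F_\n,R\vee S]=\Delta_X=[F_{J_1},\dots,F_{J_k}]\]
for all partitions of $\n$ into $k\geq2$ non-empty blocks $J_1,\dots,J_k$.
\end{thm}

\begin{proof}
By Proposition \ref{galois}, $f\colon A\to B$ is normal if and only if $Eq[\pi_1]\wedge L(A\times_BA)$ is trivial. By \eqref{proj} and Lemma \ref{step}, this is equivalent to $L(f)=\Delta_X$. So (2) and (3) are equivalent, and (2) implies (1) by definition.

Assume (1), and let $f'\colon A'\to B'$ be a trivial pullback of $f$ along an arrow of $\F^n$. By Lemma \ref{step} we have $L(f')\leq Eq[f']\wedge L(A')$, which is trivial by Proposition \ref{galois}. The pullback square is an arrow $f'\to f$ of $\F^{n+1}$. By Lemma \ref{birkhoff}, $L(f)$ is the direct image of $L(f')$, and (3) follows.

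The $\Gamma_n$-central arrows are therefore exactly the objects of $\CExt^{n+1}$. This gives the remaining assertions.
\end{proof}

For Mal'tsev categories, the cases of dimension one and two are the characterizations of \cite{DG18}. In dimension three the conditions read
\[[F_1\wedge F_2\wedge F_3,R\vee S]=[F_i,F_j\wedge F_k]=[F_1,F_2,F_3]=\Delta_X\]
for $\{i,j,k\}=\{1,2,3\}$.

\begin{coro}
Under the hypotheses of Theorem \ref{central}, an $n$-fold extension in $\C$ is central with respect to the subcategory of objects with trivial $[\nabla,\nabla]$ if and only if
\[[F_\n,\nabla_X]=\Delta_X=[F_{J_1},\dots,F_{J_k}]\]
for all partitions of $\n$ into $k\geq2$ non-empty blocks.
\end{coro}

\begin{proof}
Identify $X$ with $(X,\nabla_X,\nabla_X)$. The fibrations over such an object are the regular epimorphisms of $\C$ with codomain $X$, so every $\Gamma_n$ restricts to the $n$-fold extensions of $\C$.
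\end{proof}

\begin{example}
Theorem \ref{central} applies to every congruence modular variety $\V$. By Example \ref{varieties}, its conditions are then expressed by Bulatov's commutators. It also applies to the compact Hausdorff $\V$-algebras. By Example \ref{top}, a commutator of closed congruences is trivial in that category if and only if it is trivial in $\V$. So an $n$-fold extension of compact Hausdorff $\V$-algebras is central if and only if its underlying extension of $\V$-algebras is.
\end{example}

\begin{remark}\label{needed}
Without local factor permutability the characterization fails, already in dimension one and for $R=S=\nabla_X$. In the exact Goursat category $\Zar$ of Example \ref{zariski}, let $\mathfrak g=\mathfrak{sl}_2(\CC)$, let $\lambda$ be a non-zero linear form on $\mathfrak g$, and consider the projection
\[f\colon X=\bigl(\mathfrak g\times\CC,\ \{(x,t)\mid t\neq1+\lambda(x)\}\bigr)\longrightarrow(\mathfrak g,\mathfrak g).\]
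It is a regular epimorphism with $[Eq[f],\nabla_X]=\Delta_X$. Its pullback along a regular epimorphism $g\colon(L,U)\to(\mathfrak g,\mathfrak g)$ has Lie algebra $L\times\CC$ and open set
\[\{(u,t)\mid u\in U,\ t\neq1+\lambda g(u)\}.\]
If this pullback were trivial, the fibre of this open set over $u\in U$ would depend only on the class of $u$ modulo $[L,L]$. Then $\lambda g$ would vanish on $U\cap[L,L]$, which is dense in $[L,L]$. This is impossible, because $g([L,L])=\mathfrak g$. So $f$ is not central.
\end{remark}

\end{document}
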